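\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}[section]
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Nor}{\mathrm{Normal}}

\title{Optimal inferences on uncertain ranks and orderings under arbitrary correlation: Application to ranking players and lineups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Rankings are usually built from estimates that are noisy, correlated and of unequal precision. One would like to report as many order relations as possible while keeping the chance of any error small. We determine which relations can be reported, for Gaussian estimates with any known covariance matrix. A convex program assigns each comparison its own critical value. Reporting the comparisons that exceed these values controls the error rate in finite samples. Our main theorem gives a converse that holds for every valid procedure, on average over any local neighborhood of the parameter. Apart from an event of about its own error probability, the procedure reports at most a fraction $\delta$ of the comparisons while they lie materially below our critical values. The margin consists of an arbitrarily small relative term and an additive term of order $\sqrt{\log(1/\delta)}$. It depends on neither the covariance nor the number of comparisons. The same critical values are nearly Bayes optimal, and the theory allows local and global error tolerances. The usual max-$t$ rule is not optimal: for five-player lineups it can need nearly ten times as much data, and under correlation the factor is unbounded.

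\medskip
\noindent\textbf{Keywords} ~ Decision theory; Familywise error rate; Ordering statements; Ranking; Submodularity.
\end{abstract}

\section{Introduction}

When many entities have similar abilities, no complete ranking of them can be trusted. A more useful summary is an ordering statement, which asserts some order relations and is silent on the rest. Barrientos et al.~\cite{BSPD} proposed reporting the most informative statement that has high joint posterior probability, possibly after allowing a few errors. Their work leaves two difficulties. The set of all statements is too large to search, so they optimize over a four-parameter family. Also, their simulations show that frequentist coverage can be poor when the prior is too diffuse. Both point to a basic question: which order relations can be asserted reliably, by any method?

Frequentist methods for ranks mostly compare every standardized difference with one critical value. Examples are Tukey's procedure \cite{Tukey,AGZ}, the max-$t$ procedure \cite{WY}, and their step-down versions \cite{RW,MRSW}. Klein et al.~\cite{KWW} instead order two entities when their simultaneous intervals are disjoint. On the Bayesian side, the related search for a largest credible excursion set is also carried out within parametric families \cite{BL}.

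Existing optimality results restrict either the competing procedures or the dependence. Spj{\o}tvoll \cite{Sp} controls the expected number of errors, a criterion that ignores dependence. Lehmann et al.~\cite{LRS} prove maximin properties among monotone rules. Meinshausen et al.~\cite{MMB} compare max-$t$ with an oracle that also uses a common threshold. Su \cite{Su} finds the cost of matching the common threshold when the covariance is unknown. Among simultaneous confidence bands, Naiman \cite{Nai} studies average width, and Montiel Olea and Plagborg-M{\o}ller \cite{MP} show that the common threshold minimizes worst-case regret. Unrestricted optimal rules have been derived for exchangeable problems \cite{RHPA,DH}. We know of no earlier result that locates the limit for all procedures under an arbitrary covariance matrix.

In this paper, we locate that limit. We construct critical values $t_e$, one for each comparison $e$, that satisfy a reverse Bonferroni inequality: the chance that some error exceeds its critical value is $\alpha$, and every set containing a fraction $\delta$ of the comparisons has chance at least $\alpha\delta$ of such an exceedance. We then show that no valid procedure, whether stepwise, randomized, non-monotone or Bayesian, can materially improve on these values for more than a small fraction of the comparisons. When the $t_e$ are large, the resulting boundary is sharp, including its leading constant.

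The tools are classical. The convex program combines the quantile formula of Rockafellar and Uryasev \cite{RU} with the Lov\'asz extension of a submodular function \cite{Lov,Bach}. Its optimality conditions are those of semi-discrete optimal transport \cite{AHA}, and are closely related to Fujishige's lexicographically optimal base \cite{Fuj}. The form of comparison is in the spirit of competitive optimality \cite{BC}. For a single discrete distribution, submodularity already gives a bicriteria approximation to the smallest prediction set \cite{GKMV}. Our contribution is one data-independent vector of critical values that is nearly optimal for all parameter values and against all procedures.

Section~\ref{sec:mot} describes the motivating problem. Section~\ref{sec:main} constructs the critical values and proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:size} describes their size, and Section~\ref{sec:app} evaluates them for players and lineups. Section~\ref{sec:disc} discusses limitations, and the Appendix gives an algorithm.

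\section{Motivation through basketball application}\label{sec:mot}

In the analysis of \cite{BSPD}, the point difference in each encounter between two lineups is normal. Its mean is the difference of the lineups' abilities, and a lineup's ability is the sum of its five players' abilities. Given the error variance, the least squares estimates of the abilities are therefore Gaussian, with a covariance determined by who played with whom.

The resulting comparisons are far from exchangeable. Some players appear a hundred times more often than others, and lineups that share players share their estimation errors. Thousands of comparisons may be driven by one poorly observed player. Such comparisons tend to fail together, so protecting all of them costs little more than protecting one. Other comparisons are almost independent and require a full multiplicity correction. A common critical value charges the higher price to both kinds. Our aim is to find the right price for each comparison.

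\section{Optimal ordering statements}\label{sec:main}

We describe the model in Section~\ref{sec:setup} and construct the critical values in Section~\ref{sec:crit}. Section~\ref{sec:dec} proves their optimality. Section~\ref{sec:adapt} adapts them to data in which most comparisons are clear, and Section~\ref{sec:large} gives the limiting form of the result.

\subsection{Setup}\label{sec:setup}

Let $\theta\in\RR^L$ be the vector of abilities and let $X\sim\Nor(\theta,\Sigma)$, with $\Sigma$ known. Let $\E$ be a set of $m$ comparisons. Comparison $e$ asserts that $a_e^\top\theta>0$, where $a_e^\top\Sigma a_e>0$. For players, $\E$ consists of the $L(L-1)$ ordered pairs and $a_e^\top\theta=\theta_l-\theta_{l'}$. For lineups, $a_e^\top\theta$ is a difference of two sums. Write
\[
Z_e(x)=\frac{a_e^\top x}{(a_e^\top\Sigma a_e)^{1/2}},\qquad Y_e=Z_e(X-\theta).
\]
The vector $Y$ is centered Gaussian with unit variances, and its law does not depend on $\theta$. Let $\Phi$ be the standard normal distribution function, $\bar\Phi=1-\Phi$, and $z(p)=\Phi^{-1}(1-p)\le\sqrt{2\log(1/p)}$. We fix a level $\alpha\in(0,1/2)$.

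\begin{definition}
An ordering statement is a set $S\subseteq\E$. Its errors are $W(S,\theta)=\{e\in S:Z_e(\theta)\le0\}$. A procedure is any measurable, possibly randomized, map from $X$ to statements.
\end{definition}

We measure the size of a statement by a probability vector $\mu$ on $\E$ with positive entries, usually the uniform one. We measure its errors by a loss $\rho$.

\begin{condition}\label{cond}
The loss $\rho:2^\E\to[0,1]$ satisfies the following.
\begin{enumerate}
\item It is non-decreasing, and $\rho(\emptyset)=0$.
\item It is submodular: $\rho(A\cup B)+\rho(A\cap B)\le\rho(A)+\rho(B)$.
\item $\rho(A)\ge\mu(A)$ for all $A$.
\end{enumerate}
\end{condition}

The main example is the \emph{familywise loss} $\rho(A)=1(A\neq\emptyset)$. With uniform $\mu$, the loss $\min(1,|A|/k)$ for $1\le k\le m$ controls the chance of $k$ or more errors. For players, let $N_l(A)$ count the comparisons in $A$ that involve player $l$. For $1\le k_1\le2(L-1)$ and $1\le k_2\le L$, the loss
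\[
\rho(A)=\min\Big[1,\ \frac1{k_2}\sum_{l=1}^L\min\{1,N_l(A)/k_1\}\Big]
\]
controls the chance that $k_2$ or more players each have $k_1$ or more errors. This is a version, in counts, of the local and global errors of \cite{BSPD}. These losses satisfy Condition~\ref{cond}, because sums and truncations preserve monotone submodularity and $\sum_lN_l(A)=2|A|$.

\subsection{From elementary to global statements}\label{sec:crit}

For $y\in[-\infty,\infty)^\E$ and $t\in\RR^\E$, define
\begin{equation}\label{eq:H}
\Lambda(y)=\int_0^\infty\rho(\{e:y_e>x\})\,dx,\qquad
H(t)=\alpha\sum_e\mu_et_e+\EE\Lambda(Y-t).
\end{equation}
For the familywise loss, $\Lambda(y)=(\max_ey_e)_+$, so $H$ balances the average critical value against the expected largest overshoot. Our \emph{critical values} are any minimizer $t$ of $H$, and our statement is
\[
\widehat S=\{e:Z_e(X)>t_e\}.
\]
The first result does not use normality.

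\begin{theorem}\label{thm:crit}
Let $Y$ be any integrable random vector indexed by $\E$. Then $H$ has a minimizer, and every minimizer $t$ satisfies
\begin{align}
\EE\rho(\{e\in\E:Y_e>t_e\})&\le\alpha,\label{eq:valid}\\
\EE\rho(\{e\in T:Y_e\ge t_e\})&\ge\alpha\mu(T)\qquad\text{for every }T\subseteq\E.\label{eq:rev}
\end{align}
\end{theorem}

\begin{proof}
The function $\Lambda$ is non-decreasing, and adding $h>0$ to every coordinate increases it by at most $h$. Hence $H$ is finite and continuous. Part 3 of Condition~\ref{cond} gives $\Lambda(y)\ge\sum_e\mu_e(y_e)_+$. By Jensen's inequality,
\[
H(t)\ge\sum_e\mu_e\{\alpha t_e+(\EE Y_e-t_e)_+\},
\]
which tends to infinity with $\|t\|$. So a minimizer exists. Fix one and put $V_x=\{e:Y_e-t_e>x\}$.

Raising every $t_e$ by $h>0$ cannot decrease $H$, so
\[
0\le\alpha h-\EE\int_0^h\rho(V_x)\,dx .
\]
For each $Y$, we have $V_x=V_0$ for all small $x>0$. Dividing by $h$ and letting $h\downarrow0$ gives \eqref{eq:valid}.

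Now lower $t_e$ by $h$ for $e\in T$ only. This replaces $V_x$ by $V_x\cup(V_{x-h}\cap T)$. The intersection of the two sets in this union is $V_x\cap T$, so submodularity gives
\[
\rho\{V_x\cup(V_{x-h}\cap T)\}-\rho(V_x)\le\rho(V_{x-h}\cap T)-\rho(V_x\cap T).
\]
The right side telescopes when integrated over $x>0$. Therefore
\[
0\le-\alpha h\mu(T)+\EE\int_{-h}^0\rho(V_x\cap T)\,dx .
\]
For all $x<0$ close to zero, $V_x=\{e:Y_e\ge t_e\}$. Dividing by $h$ and letting $h\downarrow0$ gives \eqref{eq:rev}.
\end{proof}

For Gaussian $Y$ and the familywise loss, Theorem~\ref{thm:crit} gives
\[
\PP(Y_e\le t_e\text{ for all }e)=1-\alpha,\qquad z(\alpha)\le t_e\le z(\alpha\mu_e).
\]
Thus the critical values have exact simultaneous coverage and never exceed Bonferroni's. If no two $Y_e$ coincide, the first-order conditions say that $e$ has the largest positive overshoot with probability exactly $\alpha\mu_e$. For independent players of equal precision and uniform $\mu$, convexity and symmetry allow a constant minimizer, which is Tukey's critical value.

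Inequality \eqref{eq:rev} says that every set of comparisons uses at least its share of the error budget. Under normality, a small reduction of the critical values turns that share into near certainty.

\begin{lemma}\label{lem:iso}
Let $Y$ be centered Gaussian with unit variances. If $\mu(T)\ge\delta$, $0\le\eta<\alpha\delta$ and $u\ge0$, then
\[
\PP\big[\rho(\{e\in T:Y_e\ge t_e-u\})>\eta\big]\ge\Phi\{u-z(\alpha\delta-\eta)\}.
\]
\end{lemma}

\begin{proof}
Write $Y_e=\langle g,n_e\rangle$, with $g$ standard Gaussian and $\|n_e\|=1$. Let $A$ be the closed set of $g$ for which $\rho(\{e\in T:Y_e\ge t_e\})>\eta$. As $\rho\le1$, \eqref{eq:rev} gives $\PP(g\in A)\ge\alpha\delta-\eta$. The Gaussian isoperimetric inequality \cite{Bor,ST} states that $\PP(g\in A)\ge p$ implies $\PP\{\mathrm{dist}(g,A)\le u\}\ge\Phi\{u-z(p)\}$. Moving $g$ by at most $u$ changes each $Y_e$ by at most $u$, and $\rho$ is non-decreasing.
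\end{proof}

We can now compare $t$ with any other critical values $b$. The value $b_e=\infty$ is allowed, so $b$ may spend its whole budget on a few chosen comparisons.

\begin{corollary}\label{cor:band}
Let $\eta\ge0$ and $\beta\in(0,1)$. Suppose that $b\in(-\infty,\infty]^\E$ satisfies $\PP[\rho(\{e:Y_e\ge b_e\})>\eta]\le\beta$. Then, for every $u\ge0$,
\[
\mu\{e:b_e\le t_e-u\}\le\frac{\eta+\bar\Phi\{z(\beta)+u\}}{\alpha}.
\]
In particular, $\mu\{e:b_e\le t_e\}\le(\eta+\beta)/\alpha$.
\end{corollary}

\begin{proof}
Let $T$ be the set on the left and $\delta=\mu(T)$. We may assume $\alpha\delta>\eta$. Lemma~\ref{lem:iso} gives $\Phi\{u-z(\alpha\delta-\eta)\}\le\beta$, that is, $\alpha\delta-\eta\le\bar\Phi\{z(\beta)+u\}$.
\end{proof}

For the familywise loss we take $\eta=0$. A competitor of the same level can then gain $u$ on a fraction $\delta$ of the comparisons only if $u\le\sqrt{2\log\{1/(\alpha\delta)\}}$. No choice of $t$ improves the leading term. Indeed, take $1/\delta$ independent comparisons of equal weight. Any valid critical values include one of size at least $\{1+o(1)\}\sqrt{2\log(1/\delta)}$ as $\delta\to0$, while a competitor that keeps only that comparison can use $z(\alpha)$.

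Corollary~\ref{cor:band} also solves the Bayesian search, up to the same margin. Suppose the posterior is $\Nor(\widehat\theta,\Sigma)$. Then $\{e:Z_e(\widehat\theta)>t_e\}$ has posterior expected loss at most $\alpha$. Let $S$ be any statement with posterior probability at least $1-\beta$, and set $b_e=Z_e(\widehat\theta)$ on $S$ and $b_e=\infty$ elsewhere. The corollary shows that $S$ is contained in $\{e:Z_e(\widehat\theta)>t_e-u\}$, apart from a set of mass at most $\bar\Phi\{z(\beta)+u\}/\alpha$.

For a non-Gaussian posterior, apply Theorem~\ref{thm:crit} to the indicators $Y_e=1(a_e^\top\theta\le0)$. The statement $\{e:t_e<1\}$ has posterior expected loss at most $\alpha$. It contains all but mass $\beta/\alpha$ of any statement with posterior expected loss $\beta$. For the familywise loss, this last guarantee is of the kind obtained in \cite{GKMV}.

\subsection{Decision theoretic framework}\label{sec:dec}

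A general procedure need not use fixed critical values. It may step down, estimate the distribution of abilities, or be tuned to a particular guess $\theta_0$. As in local minimax theory, we assess it on a neighborhood of $\theta_0$, by letting
\begin{equation}\label{eq:local}
\theta\sim\Nor(\theta_0,\kappa\Sigma),\qquad X\mid\theta\sim\Nor(\theta,\Sigma).
\end{equation}
Each contrast then moves by about $\sqrt\kappa$ of its own standard errors. The center $\theta_0$ is arbitrary, and the competing procedure may know both $\theta_0$ and $\kappa$. Put
\[
r=\frac{\kappa}{1+\kappa},\qquad s=\frac1{\sqrt{1+\kappa}},\qquad\text{so that }r+s^2=1.
\]

\begin{theorem}\label{thm:main}
Let $L$, $\Sigma$, $\E$ and $\mu$ be arbitrary, and let $\rho$ satisfy Condition~\ref{cond}.
\begin{enumerate}
\item[(a)] For every $\theta$, we have $\EE_\theta\,\rho\{W(\widehat S,\theta)\}\le\alpha$.
\item[(b)] Let $\delta\in(0,1)$, $0\le\eta<\alpha\delta$ and $v\ge0$, and put $u=z(\alpha\delta-\eta)+v$. Let $S'$ be any procedure such that
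\[
\PP_\theta[\rho\{W(S',\theta)\}>\eta]\le\alpha'\qquad\text{for all }\theta.
\]
Then for every $\theta_0$ and $\kappa>0$, under \eqref{eq:local},
\[
\mu\big\{e\in S':Z_e(X)\le\sqrt r\,t_e-(1+s)u\big\}<2\delta
\]
with probability at least $1-\alpha'/\Phi(v)-\alpha e^{-v^2/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $e\in W(\widehat S,\theta)$, then $Y_e\ge Z_e(X)>t_e$. So (a) follows from \eqref{eq:valid}.

For (b), note that under \eqref{eq:local} we have $s(X-\theta_0)\sim\Nor(0,\Sigma)$. Given $X$, the vector $X-\theta$ is Gaussian with mean $s^2(X-\theta_0)$ and covariance $r\Sigma$. Hence
\begin{equation}\label{eq:split}
Y=sY'+\sqrt r\,Y'',\qquad Y'_e=sZ_e(X-\theta_0).
\end{equation}
Here $Y'$ and $Y''$ both have the law of $Y$, and $Y''$ is independent of $(X,S')$.

Let $T$ be the set displayed in (b). Put $T_1=\{e:Y'_e<-u\}$ and $T_2=T\setminus T_1$. Both sets are functions of $(X,S')$. For $x,v\ge0$ we have $\bar\Phi(x+v)\le\bar\Phi(x)e^{-v^2/2}$. Thus $\EE\mu(T_1)=\bar\Phi(u)\le\alpha\delta e^{-v^2/2}$, and Markov's inequality gives
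\begin{equation}\label{eq:T1}
\PP\{\mu(T_1)\ge\delta\}\le\alpha e^{-v^2/2}.
\end{equation}

Suppose that $e\in T_2$ and $Y''_e\ge t_e-u$. By \eqref{eq:split},
\[
Y_e\ge-su+\sqrt r\,(t_e-u)\ge\sqrt r\,t_e-(1+s)u\ge Z_e(X).
\]
So $Z_e(\theta)=Z_e(X)-Y_e\le0$, and $e$ is an error of $S'$. We have shown that
\[
W(S',\theta)\supseteq\{e\in T_2:Y''_e\ge t_e-u\}.
\]
Condition on $(X,S')$ and apply Lemma~\ref{lem:iso} to $Y''$. On the event $\mu(T_2)\ge\delta$, the loss of $S'$ exceeds $\eta$ with conditional probability at least $\Phi(v)$. Unconditionally it does so with probability at most $\alpha'$, because this bound holds for every $\theta$. Therefore
\[
\PP\{\mu(T_2)\ge\delta\}\le\alpha'/\Phi(v).
\]
Combining this with \eqref{eq:T1} and $\mu(T)\le\mu(T_1)+\mu(T_2)$ proves (b).
\end{proof}

In words, every valid statement is essentially contained in $\widehat S$ once our critical values are slightly lowered. The exceptional probability tends to $\alpha'$ as $v$ grows. It cannot be removed, since a procedure may report an arbitrary statement with probability $\alpha'$. A fixed large $\kappa$ makes $\sqrt r$ as close to one as we wish. If $\kappa\ge t_e\ge0$, then $\sqrt r\,t_e\ge t_e-1/2$ and the margin is purely additive.

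For the familywise loss, take $\eta=0$. Part (b) then covers every procedure that controls the probability of a false order relation. For the loss $\min(1,|A|/k)$, take $\eta=\alpha\delta/2$. Part (b) then covers every procedure that controls the probability of more than $\alpha\delta k/2$ errors.

\subsection{Adapting to the contested comparisons}\label{sec:adapt}

When most comparisons are clear, a fraction $\delta$ of all of them is too coarse a unit. We now replace it by a fraction of those that are contested. In this section the loss is familywise.

For nonempty $B\subseteq\E$ and $0<p<1/(2|B|)$, let $t(B,p)\in\RR^B$ be a fixed minimizer of
\[
p\sum_{e\in B}t_e+\EE\big\{\max_{e\in B}(Y_e-t_e)\big\}_+ .
\]
This is \eqref{eq:H} on $B$, with uniform weights and level $p|B|$. At a given price $p$, adding comparisons lowers the critical values of those already present. The proof uses the lattice argument of Topkis \cite{Top}.

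\begin{lemma}\label{lem:mono}
If $B\subseteq B'$ and $0<p<p'<1/(2|B'|)$, then $t_e(B,p)\ge t_e(B',p')$ for every $e\in B$.
\end{lemma}

\begin{proof}
Write $t$ and $t'$ for the two vectors, extended by $+\infty$ outside $B$ and $B'$. Put $F(b)=\EE\Lambda(Y-b)$ and $D=\sum_{e\in B}(t'_e-t_e)_+$. Comparing $t$ with $t\vee t'$, and $t'$ with $t\wedge t'$, gives
\[
F(t)-F(t\vee t')\le pD,\qquad p'D\le F(t\wedge t')-F(t').
\]
The level sets of $Y-t\wedge t'$ are the unions of those of $Y-t$ and $Y-t'$, and the level sets of $Y-t\vee t'$ are their intersections. Submodularity therefore gives $F(t\wedge t')+F(t\vee t')\le F(t)+F(t')$. Hence $p'D\le pD$, and $D=0$.
\end{proof}

We use a preliminary screening step, as in \cite{RSW}. Fix $\gamma\in(0,\alpha)$ and positive numbers $w_e$ with $\PP(|Y_e|\le w_e\text{ for all }e)\ge1-\gamma$. One choice is $w_e=z\{\gamma/(2m)\}$. Define
\[
B=\{e:|Z_e(X)|\le w_e\},\qquad N=1+\#\{e:|Z_e(X)|\le3w_e\},\qquad p=\frac{\alpha-\gamma}{N}.
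\]
For $e\in B$, put $\tilde t_e=\min\{t_e(B,p),w_e\}$. The adaptive statement is
\[
\widetilde S=\{e:Z_e(X)>w_e\}\cup\{e\in B:Z_e(X)>\tilde t_e\}.
\]

\begin{theorem}\label{thm:adapt}
For every $\theta$, the probability that $\widetilde S$ contains an error is at most $\alpha$. Let $S'$ be any procedure for which this probability is at most $\alpha'$ for every $\theta$. Let $\delta\in(0,1)$ and $v\ge0$, and put $\Delta_e=2sw_e+z\{(\alpha-\gamma)\delta\}+v$. Then for every $\theta_0$ and $\kappa>0$, under \eqref{eq:local},
\[
\#\{e\in S'\cap B:Z_e(X)\le\tilde t_e-\Delta_e\}<\delta N
\]
with probability at least $1-\alpha'/\Phi(v)-\gamma$.
\end{theorem}

\begin{proof}
Fix $\theta$ and let $A=\{e:|Z_e(\theta)|\le2w_e\}$, a nonrandom set. Work on the event that $|Y_e|\le w_e$ for all $e$. Then $B\subseteq A$ and $|A|<N$. An error $e$ of $\widetilde S$ satisfies $Z_e(X)\le Y_e\le w_e$. It therefore belongs to $B$, and $Y_e>t_e(B,p)$. In particular $A$ is nonempty. Lemma~\ref{lem:mono} gives $Y_e>t_e(A,p')$, with $p'=(\alpha-\gamma)/|A|$. By \eqref{eq:valid}, this happens for some $e\in A$ with probability at most $\alpha-\gamma$. Adding $\gamma$ proves the first claim.

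For the second claim, use \eqref{eq:split}. Let $T$ be the displayed set and $u=z\{(\alpha-\gamma)\delta\}+v$. Let $G$ be the event that $|T|\ge\delta N$ and $|Y'_e|\le w_e$ for all $e$. It is determined by $(X,S')$, as are $B$ and $p$. On $G$ we have $p|T|\ge(\alpha-\gamma)\delta$. By Lemma~\ref{lem:iso} on $B$, with conditional probability at least $\Phi(v)$ some $e\in T$ has $Y''_e\ge\tilde t_e-u$. Since $\tilde t_e\le w_e$ and $1-\sqrt r\le s$, this $e$ satisfies
\[
Y_e\ge-sw_e+\sqrt r\,(\tilde t_e-u)\ge\tilde t_e-2sw_e-u\ge Z_e(X).
\]
So $e$ is an error of $S'$. Hence $\PP(G)\le\alpha'/\Phi(v)$, and $\PP(|T|\ge\delta N)\le\PP(G)+\gamma$.
\end{proof}

For players, let $U(S)$ be the number of pairs on which $S$ is silent. When $S$ orders no pair in both directions, the rank intervals it implies have total length $2U(S)$. Take $w_e$ equal for the two directions of each pair. On the event in Theorem~\ref{thm:adapt},
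\[
U(\widetilde S)\le U(S')+\delta N+\#\{e\in B:\tilde t_e-\Delta_e<Z_e(X)\le\tilde t_e\}.
\]
Thus a competitor can shorten our rank intervals only through borderline comparisons and a small fraction of the contested ones.

\subsection{Large data limit}\label{sec:large}

Consider a sequence of problems with the familywise loss and fixed $\alpha$, in which $L$, $\Sigma$, $\E$ and $\mu$ vary freely. When the critical values diverge, they become a sharp boundary.

\begin{corollary}\label{cor:large}
Suppose that $\mu\{e:t_e\le C\}\to0$ for every $C$. Fix $\epsilon,\delta\in(0,1)$.
\begin{enumerate}
\item[(a)] For any sequence $\theta$, we have $\mu\{e\notin\widehat S:Z_e(\theta)\ge(1+\epsilon)t_e\}\to0$ in probability.
\item[(b)] For any procedures $S'$ with familywise error rate at most $\alpha'$, and any sequence $\theta_0$, under \eqref{eq:local} with $\kappa=1/\epsilon$,
\[
\limsup\PP\big[\mu\{e\in S':Z_e(\theta_0)\le(1-\epsilon)t_e\}\ge\delta\big]\le\alpha'.
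\]
\end{enumerate}
\end{corollary}

\begin{proof}
The mass in (a) has expectation at most $\sum_e\mu_e\bar\Phi(\epsilon t_e)$, which tends to zero. For (b), apply Theorem~\ref{thm:main} with $\eta=0$, with $\delta/3$ in place of $\delta$, and with fixed $v$. Here $\sqrt r\ge1-\epsilon/2$. A comparison counted in (b) but not in that theorem has $Z_e(X-\theta_0)>\epsilon t_e/2-2u$. Since $Z_e(X-\theta_0)\sim\Nor(0,1+1/\epsilon)$, the expected mass of such comparisons tends to zero. Finally let $v\to\infty$.
\end{proof}

If $\Sigma=\Sigma_0/n$, then $t$ does not depend on $n$. For most comparisons, the sample size that is necessary and sufficient to establish $a_e^\top\theta>0$ is therefore, to first order,
\[
n=t_e^2\,\frac{a_e^\top\Sigma_0a_e}{(a_e^\top\theta)^2}.
\]

\section{Size of the critical values}\label{sec:size}

The critical values are defined by a global optimization, but their order of magnitude has a local description. Let $D(e,x)=\{f\in\E:\mathrm{sd}(Y_e-Y_f)\le x\}$. For a probability vector $\nu$ on $\E$, put
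\[
I_\nu(e)=\int_0^2\sqrt{\log\frac1{\nu\{D(e,x)\}}}\,dx .
\]
The quantity $I_\mu(e)$ is bounded if a fixed fraction of the comparisons are nearly identical to $e$. For uniform $\mu$, it is of order $\sqrt{\log m}$ if $e$ is isolated.

\begin{proposition}\label{prop:geom}
For the familywise loss there is a universal constant $C$ with the following property. For every $\delta\in(0,1)$, all $e$ outside a set of $\mu$-mass $2\delta$ satisfy
\[
\frac{I_\mu(e)}C-2-\sqrt{\log(2/\delta)}\ \le\ t_e\ \le\ C\{I_\mu(e)+1\}+\sqrt{2\log\{1/(\alpha\delta)\}}.
\]
\end{proposition}

\begin{proof}
We use the majorizing measure theorem of Fernique and Talagrand \cite{Tal}. It gives a universal $K$ such that, for every nonempty $S\subseteq\E$, every $\nu$ on $\E$ satisfies $\EE\max_SY_e\le K\max_SI_\nu$, and some $\nu$ satisfies $\max_SI_\nu\le K\,\EE\max_SY_e$.

For the upper bound, let $u=\sqrt{2\log\{1/(\alpha\delta)\}}$. On the set where $j-1\le I_\mu(e)<j$, put $b_e=(K+1)j+u$. By Gaussian concentration of the maximum over each such set,
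\[
\PP(Y_e\ge b_e\text{ for some }e)\le\sum_{j\ge1}e^{-(j+u)^2/2}\le\alpha\delta .
\]
Corollary~\ref{cor:band} gives $t_e<b_e$ outside a set of mass $\delta$.

For the lower bound, let $S_j=\{e:t_e\le j\}$ for $j\ge1$. If $S_j$ is nonempty, then $\max_{S_j}Y_e$ has median at most $j$, by \eqref{eq:valid}, and variance at most one. Its mean is thus at most $j+1$. Choose $\nu_j$ with $\max_{S_j}I_{\nu_j}\le K(j+1)$, taking any $\nu_j$ if $S_j$ is empty. Put $\nu=\sum_j2^{-j}\nu_j$. With $j=\lceil t_e\rceil$,
\[
I_\nu(e)\le K(j+1)+2\sqrt{j\log2}\le(K+2)(t_e+2).
\]

It remains to pass from $\nu$ to $\mu$. Let $R_x(e)=\nu\{D(e,x/2)\}/\mu\{D(e,x)\}$. If $e\in D(f,x/2)$, then $D(f,x/2)\subseteq D(e,x)$. Hence
\[
\sum_e\mu_eR_x(e)=\sum_f\nu_f\sum_{e\in D(f,x/2)}\frac{\mu_e}{\mu\{D(e,x)\}}\le1 .
\]
Also $I_\mu(e)\le2I_\nu(e)+J(e)$, where $J(e)=\int_0^2\sqrt{\log\max\{1,R_x(e)\}}\,dx$. Jensen's inequality gives
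\[
\sum_e\mu_e\exp\{J(e)^2/4\}\le\frac12\int_0^2\sum_e\mu_e\max\{1,R_x(e)\}\,dx\le2 .
\]
So $J(e)\le2\sqrt{\log(2/\delta)}$ outside a set of mass $\delta$. Taking $C=2(K+2)$ completes the proof.
\end{proof}

\section{Application: players and lineups}\label{sec:app}

We now evaluate the critical values in two models and compare them with the common max-$t$ value. The loss is familywise, $\mu$ is uniform, and $L\to\infty$.

\subsection{Ordering statements for lineups}

Suppose the players' estimates are independent, with arbitrary standard errors $\sigma_1,\dots,\sigma_L>0$. Fix a lineup size $h$, so that $h=1$ gives players and $h=5$ gives basketball lineups. Let $\E$ consist of all ordered pairs of disjoint lineups, and let $P_e$ be the set of $2h$ players in comparison $e$.

\begin{proposition}\label{prop:ind}
Let
\[
b_e=\frac{\sum_{l\in P_e}\sigma_l}{\big(\sum_{l\in P_e}\sigma_l^2\big)^{1/2}}\sqrt{2\log L}.
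\]
Then $\mu\{e:|t_e/b_e-1|>\epsilon\}\to0$ for every $\epsilon\in(0,1)$.
\end{proposition}

\begin{proof}
Put $G_l=(X_l-\theta_l)/\sigma_l$. With probability tending to one, $\max_l|G_l|<\sqrt{2\log L}$, and then $Y_e<b_e$ for all $e$. Corollary~\ref{cor:band} gives $\mu\{e:b_e\le t_e\}\to0$.

Next let $T\subseteq\E$ have mass bounded away from zero, so that $|T|$ is of order $L^{2h}$. Put $x=(1-\epsilon)\sqrt{2\log L}$ and $\pi=\bar\Phi(x)$, so that $L\pi\to\infty$. Let $Q$ count the $e\in T$ for which $a_{e,l}G_l>x$ for all $l\in P_e$. Then $\EE Q=|T|\pi^{2h}$. Comparisons with no common player are independent. Two comparisons with $i\ge1$ common players are both counted with probability at most $\pi^{4h-i}$, and each comparison has $O(L^{2h-i})$ such partners. Therefore
\[
\frac{\mathrm{var}(Q)}{(\EE Q)^2}=O\Big\{\sum_{i=1}^{2h}(L\pi)^{-i}\Big\}\to0 .
\]
Every counted comparison has $Y_e>(1-\epsilon)b_e$, so
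\begin{equation}\label{eq:dense}
\PP\{Y_e>(1-\epsilon)b_e\text{ for some }e\in T\}\to1 .
\end{equation}
If $\{e:t_e<(1-\epsilon)b_e\}$ had mass bounded away from zero along a subsequence, \eqref{eq:dense} would contradict \eqref{eq:valid}.
\end{proof}

For $h=1$, the rule with critical values $b_e$ orders two players when their intervals $X_l\pm\sigma_l\sqrt{2\log L}$ are disjoint. By Corollary~\ref{cor:large}, the simple rule of \cite{KWW} is thus optimal to first order for independent estimates.

The common critical value is not. Suppose a fixed fraction of the players share one standard error. By \eqref{eq:dense} and Bonferroni's inequality, the max-$t$ value is $\{1+o(1)\}\sqrt{4h\log L}$. A step-down version keeps this value as long as a fixed fraction of the comparisons among those players remains undecided. For comparison $e$, max-$t$ then needs more data by the factor
\[
2h\,\frac{\sum_{l\in P_e}\sigma_l^2}{\big(\sum_{l\in P_e}\sigma_l\big)^2}.
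\]
This factor approaches $2h$, which is ten in basketball, when one of the players involved is much less well observed than the others.

\subsection{Ordering statements for players}

With correlation, the loss from a common critical value is unbounded. Split the players into two conferences of equal size that rarely meet. Suppose that
\[
X_l-\theta_l=G_l+\omega G_0\,1(l\le L/2),
\]
where $G_0,\dots,G_L$ are independent standard normal and $\omega\ge\sqrt{2\log L}$. About half of the comparisons are between conferences. With probability tending to one, all of these satisfy $|Y_e|<|G_0|+2$.

Apply Corollary~\ref{cor:band} with $b_e=2+z(\alpha\delta/4)$ on these comparisons and $b_e=\infty$ elsewhere. For large $L$, all but mass $\delta$ of them have $t_e<2+z(\alpha\delta/4)$, which does not depend on $L$. The comparisons within conferences force the max-$t$ value up to $\{2+o(1)\}\sqrt{\log L}$. For almost half of all pairs, max-$t$ therefore needs more data by a factor of order $\log L$.

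\section{Discussion}\label{sec:disc}

We have shown that one vector of critical values, computed from the covariance matrix, describes which order relations can be reported reliably. It gives a statement with frequentist validity that is also nearly Bayes optimal under the flat prior. The arguments of Section~\ref{sec:main} apply to any finite family of Gaussian contrasts, so they also cover multiple testing problems that have nothing to do with ranks.

The optimality has limits. The lower bound is an average over a neighborhood of $\theta_0$, and we make no claim at each individual $\theta$. It allows a competitor to win on a small fraction of the comparisons. It therefore does not identify the best procedure when only a very sparse set of relations is detectable. With error tolerances, the competitor's tolerance must be smaller than ours by a factor of order $\alpha\delta$. Finally, the bound concerns statements that name the relations they assert. A confidence set for ranks could instead bound how many entities lie above a given one without saying which.

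If $\Sigma$ is known only up to a scale factor that is estimated independently on at least two degrees of freedom, Theorem~\ref{thm:crit} applies to the Studentized errors and gives exact validity. Extending Theorem~\ref{thm:main} to a fully unknown covariance matrix is a natural next step.

\appendix
\section{Algorithm for optimal statements}

The critical values can be computed from simulated errors, as follows.
\begin{enumerate}
\item Draw independent copies $Y^{(1)},\dots,Y^{(M)}$ of $Y$, independently of the data.
\item Choose $\zeta\in(0,1)$, and take $M$ large enough that
\[
\epsilon_M=2\sqrt{\frac{2\{m\log(M+1)+\log2\}}M}+\sqrt{\frac{\log(1/\zeta)}{2M}}<\alpha .
\]
\item Minimize $(\alpha-\epsilon_M)\sum_e\mu_et_e+M^{-1}\sum_i\Lambda(Y^{(i)}-t)$ over $t$.
\item Report $\{e:Z_e(X)>t_e\}$.
\end{enumerate}
Step 3 is a convex program, since $\Lambda$ is the Lov\'asz extension of $\rho$ applied to positive parts \cite{Lov}. For the familywise loss it is a linear program: replace $\Lambda(Y^{(i)}-t)$ by a variable $q_i\ge0$, subject to $q_i\ge Y^{(i)}_e-t_e$ for all $e$. A number of draws polynomial in $m$, $1/\epsilon_M$ and $\log(1/\zeta)$ suffices.

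\begin{proposition}
With probability at least $1-\zeta$ over the draws, the output satisfies \eqref{eq:valid}, and satisfies \eqref{eq:rev} with right side $(\alpha-\epsilon_M)\mu(T)-\epsilon_M$. On this event, Theorem~\ref{thm:main} holds with $\alpha\delta$ replaced by $(\alpha-\epsilon_M)\delta-\epsilon_M$.
\end{proposition}

\begin{proof}
Consider the functions $y\mapsto\rho(\{e\in T:y_e>t_e\})$ and $y\mapsto\rho(\{e\in T:y_e\ge t_e\})$, over all $T$ and $t$. They take values in $[0,1]$. On $M$ points they produce at most $(M+1)^m$ vectors of values, because each coordinate can be thresholded in at most $M+1$ ways. Symmetrization, the maximal inequality for finitely many Rademacher sums, and the bounded differences inequality \cite{BLM} show that, with probability at least $1-\zeta$, all their empirical means are within $\epsilon_M$ of their expectations. Now apply Theorem~\ref{thm:crit} to the empirical distribution at level $\alpha-\epsilon_M$. The proofs of Lemma~\ref{lem:iso} and Theorem~\ref{thm:main} use $t$ only through \eqref{eq:valid} and \eqref{eq:rev}.
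\end{proof}

\end{document}
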